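\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\DV}{div}

\begin{document}
\title[A short construction of multi-solitons]
{A short construction of multi-solitons\\ for the $5$D energy critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

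\begin{abstract}
Martel and Merle proved that the focusing energy critical wave equation in dimension $5$ has multi-solitons with arbitrary distinct velocities and arbitrary signs, scales and positions. We give a short proof of this theorem in the energy space. It rests on an almost monotonicity formula for the energy plus a localized Morawetz functional of the solution itself. No approximate solution is built, the interaction between the solitons is never computed, and no weighted or higher order estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the focusing energy critical wave equation
\begin{equation}\label{eq:NW}
\partial_t^2u-\Delta u=f(u),\qquad f(u)=|u|^{\frac43}u,\qquad (t,x)\in\RR\times\RR^5.
\end{equation}
We write $\vec u=(u,\partial_tu)$ and $F(u)=\frac3{10}|u|^{10/3}$. The flow is locally defined on $\cE=\dot H^1\times L^2$, where it preserves the energy and the momentum
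\[
E(g,h)=\int\Bigl(\frac12h^2+\frac12|\nabla g|^2-F(g)\Bigr),\qquad M(g,h)=\int h\nabla g .
\]
The ground state $W(x)=(1+|x|^2/15)^{-3/2}$ solves $\Delta W+f(W)=0$. For $\bl\in\RR^5$ with $|\bl|<1$, let $\Gamma_\bl$ be the linear map that multiplies $\bl$ by $(1-|\bl|^2)^{-1/2}$ and is the identity on $\bl^\perp$, and let $W_\bl=W\circ\Gamma_\bl$. By Lorentz invariance, $W_\bl(x-\bl t)$ solves \eqref{eq:NW}. Its images under scaling, translation and change of sign are the solitons.

Our purpose is to give a simpler proof of the following result, which is \cite[Theorem~1]{MM25}.

\begin{theorem}[Martel and Merle]\label{th:1}
Fix $K\geq2$ and distinct velocities $\bl_1,\ldots,\bl_K$ in the open unit ball of $\RR^5$. Given any $\lambda_k^\infty>0$, $\by_k^\infty\in\RR^5$ and $\epsilon_k\in\{\pm1\}$, $1\leq k\leq K$, set
\[
W_k^\infty(t,x)=\frac{\epsilon_k}{(\lambda_k^\infty)^{3/2}}\,W_{\bl_k}\Bigl(\frac{x-\bl_kt-\by_k^\infty}{\lambda_k^\infty}\Bigr).
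\]
For some $T>0$, equation \eqref{eq:NW} has a solution $u$ on $[T,+\infty)$ such that
\[
\Bigl\|\nabla_{t,x}u(t)-\sum_{k=1}^K\nabla_{t,x}W_k^\infty(t)\Bigr\|_{L^2}\longrightarrow0\quad\text{as }t\to+\infty .
\]
\end{theorem}

Each soliton is a critical point of its own functional $E+\bl_k\cdot M$, and gluing these $K$ functionals creates an error of relative size $1/t$ in the energy estimate. For exponentially decaying solitons such an error is harmless. Here $W$ decays like $|x|^{-3}$, and the constant in front of $1/t$ matters. The theorem was reached in three stages.
\begin{itemize}
\item Martel and Merle \cite{MM16} treated collinear velocities, and the case $K=2$.
\item Yuan \cite{Yu} treated velocities satisfying an explicit smallness condition.
\item Martel and Merle \cite{MM25} settled the general case. They linearize around the refined approximate solution of \cite{MM18}, control the remainder by a functional with a growing spatial weight, and pass to the limit using bounds in $\dot H^2\times\dot H^1$.
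\end{itemize}
It is remarked in \cite{MM25} that the refined approximate solution can be dispensed with if only existence is wanted. The functional of \cite{MM25}, however, is not defined on $\cE$, as pointed out in \cite{MM26}, where multi-solitons with collinear velocities are classified under a decay assumption. For dimension $3$, see Kadar \cite{Ka}.

Our proof comes from two observations. First, a \emph{bounded} Morawetz multiplier glues the $K$ functionals with the constant $2$ in front of $1/t$, whatever the velocities (Lemma~\ref{le:mo}). Second, the tail of a soliton at distance of order $t$ from its center has energy $O(t^{-3})$. Since $2<3$, we can afford to treat these tails entirely as errors, and hence to apply the multiplier to $u$ itself. The resulting functional contains no modulation parameter, and its derivative is computed directly from \eqref{eq:NW}. The interaction terms, the modulation terms and the moving potentials of a linearized energy estimate never appear. See \S\ref{s:heur} for a sketch.

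\begin{remark}[Sources of the method]
The idea of using the dilation multiplier $t\partial_t+x\cdot\nabla+2$ between the solitons, and of switching it off near them by slowly varying cut-offs, is due to \cite{MM25}. Far from the solitons, our multiplier is essentially theirs divided by its weight; it is also a truncation of the multiplier of Morawetz \cite{Mo}. Vector fields of the type $x/t$, flattened near moving centers, were used by Graf \cite{Gr} in linear scattering. Localized conservation laws of the solution itself are the tool of \cite{MMT,Ma,MM06} for exponentially decaying solitons, and we localize as in the IMS formula \cite[Chapter~3]{CFKS}. The backward construction by compactness goes back to \cite{Me,Ma}, the topological argument to \cite{CMM}, and the use of the boosted unstable modes to \cite{CM,MM16}.
\end{remark}

\begin{remark}
We obtain the rate $t^{-1/2}$ in Theorem~\ref{th:1}. The longer argument of \cite{MM25} gives the rate $t^{-1}$, together with a finer expansion from which the inelasticity of collisions is deduced. We do not recover these additional results.
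\end{remark}

\subsection*{Notation}
The index $k$ runs over $\{1,\ldots,K\}$ and the index $j$ over $\{0,\ldots,K\}$. For $\vec g=(g,h)\in\cE$, we set $\|\vec g\|^2=\int(|\nabla g|^2+h^2)$. We write $r=|x|$, and we use freely the Hardy and Sobolev inequalities
\[
\bigl\||x-x_0|^{-1}g\bigr\|_{L^2}+\|g\|_{L^{10/3}}\lesssim\|\nabla g\|_{L^2}.
\]
We will choose a small $\delta\in(0,1)$, and then a large $T$ depending on $\delta$. Constants denoted by $C$, or implicit in $\lesssim$ and $O(\cdot)$, depend only on the parameters of the solitons. A subscript $\delta$ allows a dependence on $\delta$ as well.

\section{Solitons and modulation}

\subsection{Two classical facts}\label{s:facts}
The following are the only results on \eqref{eq:NW} that we use without proof.

\smallskip
\emph{Cauchy theory} (see \cite{GV,KM}). Let $X(I)=L^{7/3}(I;L^{14/3}(\RR^5))$, so that $\|f(u)\|_{L^1(I;L^2)}=\|u\|_{X(I)}^{7/3}$. A solution is a function satisfying \eqref{eq:NW}, with $\vec u$ continuous in $\cE$ and $u\in X$ locally in time. For $t_0\in I$, one has the Strichartz estimate
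\[
\sup_I\|\vec w\|+\|w\|_{X(I)}\lesssim\|\vec w(t_0)\|+\|\partial_t^2w-\Delta w\|_{L^1(I;L^2)}.
\]
By contraction, there is $\eta_0>0$ such that data whose free evolution has norm at most $\eta_0$ in $X(I)$ generate a solution on $I$ with $\|u\|_{X(I)}\leq2\eta_0$. Solutions are unique, conserve $E$, and depend continuously on the data on compact subintervals of their lifespan.

\smallskip
\emph{Spectrum of the ground state} (see \cite{Re,DM} and \cite[Lemma~2.1]{MM16}). The operator $-\Delta-f'(W)$ has a single negative eigenvalue $-\omega^2$, where $\omega>0$. The eigenfunction $Y$ is smooth, radial and positive, and $Y$ and its derivatives are $O(e^{-\omega|x|})$. If $g\in\dot H^1$ and $\int gY=0$, then $\int(|\nabla g|^2-f'(W)g^2)\geq0$, with equality only on the span of $\frac32W+x\cdot\nabla W,\partial_1W,\ldots,\partial_5W$.

\subsection{Linearization around one soliton}\label{s:one}
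Here $k$ is fixed and mostly omitted; every object defined in this subsection will later carry the index $k$. Let
\[
Q=W_k^\infty(0,\cdot),\qquad \zeta=\frac{\Gamma_\bl(x-\by^\infty)}{\lambda^\infty},\qquad
\Delta_\bl=\Delta-(\bl\cdot\nabla)^2,\qquad \cL=-\Delta_\bl-f'(Q).
\]
In the variable $\zeta$, the operator $(\lambda^\infty)^2\cL$ is $-\Delta-f'(W)$.

The functions $s^{3/2}Q(sx+a)$, for $(s,a)$ near $(1,0)$, solve $\Delta_\bl g+f(g)=0$. Their derivatives in $(s,a)$ at $(1,0)$ span the six-dimensional kernel $\cK$ of $\cL$. Choose $\Psi\in C_c^\infty(\RR^5;\RR^6)$ such that $g\mapsto\int g\Psi$ is injective on $\cK$. By the inverse function theorem, this family can be smoothly relabelled as $Q_p$, for small $p\in\RR^6$, so that $Q_0=Q$ and
\begin{equation}\label{eq:Qp}
\int(Q_p-Q)\Psi=p .
\end{equation}
Uniformly in $p$, the functions $Q_p$ and $\partial_pQ_p$ are $O((1+r)^{-3})$, and their gradients are $O((1+r)^{-4})$.

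The pairs $\vec Q_p=(Q_p,-\bl\cdot\nabla Q_p)$ are critical points, all at the same level, of
\[
J(\vec g)=E(\vec g)+\bl\cdot M(\vec g)=\frac12\int(h+\bl\cdot\nabla g)^2+\frac12\int\bigl(|\nabla g|^2-(\bl\cdot\nabla g)^2\bigr)-\int F(g).
\]
Hence, for $\|\vec g\|\leq1$, Taylor's formula and the Sobolev inequality give
\begin{equation}\label{eq:tay}
J(\vec Q_p+\vec g)=J(\vec Q)+\tfrac12H(\vec g)+O\bigl(|p|\|\vec g\|^2+\|\vec g\|^3\bigr),
\end{equation}
where $H(\vec g)=\langle\cL g,g\rangle+\int(h+\bl\cdot\nabla g)^2$.

Set $\nu=\omega(1-|\bl|^2)^{1/2}/\lambda^\infty$ and $Y^\pm=e^{\pm\omega\bl\cdot\zeta}\,Y(\zeta)$. The functions $Y^\pm$ are positive and, since $|\bl|<1$, they decay exponentially together with their derivatives. A direct computation in the variable $\zeta$, using $\nu\bl\cdot\nabla=(\lambda^\infty)^{-2}\omega\bl\cdot\nabla_\zeta$, gives
\begin{equation}\label{eq:Y}
\cL Y^\pm\pm2\nu\bl\cdot\nabla Y^\pm+\nu^2Y^\pm=0 .
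\end{equation}
Multiplying by $Y^\pm$ and integrating, we see that $H$ vanishes at $\vec Y^\pm=(Y^\pm,\mp\nu Y^\pm-\bl\cdot\nabla Y^\pm)$. The symmetric bilinear form associated with $H$, evaluated at $\vec g$ and $\vec Y^\pm$, is
\[
Z^\pm(\vec g)=\int g\,\cL Y^\pm\mp\nu\int(h+\bl\cdot\nabla g)Y^\pm .
\]
The next lemma is a variant of \cite[Lemma 2.2(i)]{MM16}.

\begin{lemma}\label{le:one}
There is $\mu_0>0$ such that, for all $\vec g\in\cE$,
\[
H(\vec g)\geq\mu_0\|\vec g\|^2-\frac1{\mu_0}\Bigl(\Bigl|\int g\Psi\Bigr|^2+Z^+(\vec g)^2+Z^-(\vec g)^2\Bigr).
\]
\end{lemma}

\begin{proof}
We first show that if $H(\vec g)\leq0$, $\int g\Psi=0$ and $Z^\pm(\vec g)=0$, then $\vec g=0$. Since $Y^\pm$ and $Y$ are positive, there are unique $a^\pm\in\RR$ such that $\int(g-a^\pm Y^\pm)Y(\zeta)\,dx=0$. We have $H(\vec g-a^\pm\vec Y^\pm)=H(\vec g)\leq0$, so \S\ref{s:facts} forces, for both signs,
\[
g-a^\pm Y^\pm\in\cK,\qquad h+\bl\cdot\nabla g=\mp\nu a^\pm Y^\pm .
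\]
The second relation gives $a^+Y^++a^-Y^-=0$, and the first then gives $g\in\cK$. Thus $g=0$ by the choice of $\Psi$. It follows that $a^\pm=0$ and $h=0$.

If the lemma fails, there are unit vectors $\vec g_n$ with $\limsup H(\vec g_n)\leq0$, $\int g_n\Psi\to0$ and $Z^\pm(\vec g_n)\to0$. We may assume that they converge weakly. The form $H$ is the sum of the weakly continuous form $-\int f'(Q)g^2$ and of a form bounded below by $(1-|\bl|)\|\vec g\|^2$. In particular it is weakly lower semicontinuous, so the weak limit is $0$ by the first step. But then $\liminf H(\vec g_n)\geq1-|\bl|$, a contradiction.
\end{proof}

\subsection{A partition of unity}
Fix $L<1$ and $\sigma>0$ such that the balls of center $\bl_k$ and radius $2\sigma$ are disjoint and contained in $\{|x|<L\}$. For $t>0$, let
\[
d=\min_k|x-\bl_kt|,\quad \sigma_\delta=\sigma e^{-\pi/(2\delta)},\quad
B_k=\{|x-\bl_kt|\leq\sigma_\delta t\},\quad\Omega=\RR^5\setminus\textstyle\bigcup_kB_k .
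\]
Let $\alpha$ be equal to $0$ where $d\leq\sigma_\delta t$, to $\pi/2$ where $d\geq\sigma t$, and to $\delta\log(d/(\sigma_\delta t))$ in between. Define
\[
\phi_0=\sin\alpha,\qquad\phi_k=\mathbf 1_{\{|x-\bl_kt|<\sigma t\}}\cos\alpha .
\]
These functions are locally Lipschitz in $(t,x)$, and
\begin{equation}\label{eq:phi}
\sum_j\phi_j^2=1,\qquad\phi_k=1\text{ on }B_k,\qquad|\nabla_{t,x}\phi_j|\lesssim\frac\delta d\,\mathbf 1_\Omega .
\end{equation}
By the Hardy inequality, multiplication by $\phi_j$ is bounded on $\cE$, uniformly in $t$ and $\delta$.

\subsection{Modulation and bootstrap estimates}
Let $u$ be a solution of \eqref{eq:NW} and let $t\geq T$. The modulation parameters are defined by the explicit formula
\[
p_k(t)=\int\bigl(u(t,x+\bl_kt)-Q_k(x)\bigr)\Psi_k(x)\,dx .
\]
As long as they are small, we set $\vec W_k(t,x)=\vec Q_{k,p_k(t)}(x-\bl_kt)$, with first component $W_k$, and
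\begin{gather*}
\vec\ep_0=\phi_0\vec u,\qquad\vec\ep_k=\phi_k\vec u-\vec W_k,\qquad\cN^2=\sum_j\|\vec\ep_j\|^2,\\
z_k^\pm=Z_k^\pm\bigl((\vec u-\vec W_k)(t,\cdot+\bl_kt)\bigr).
\end{gather*}
We write $p=(p_k)_k$, $z^\pm=(z_k^\pm)_k$ and $\cR=|z^+|^2+|z^-|^2+t^{-3}$.

The decay of $Q_{k,p}$ gives the tail estimate
\begin{equation}\label{eq:tail}
\int_{\RR^5\setminus B_k}\bigl(|\nabla W_k|^2+t^{-2}W_k^2+|W_k|^{\frac{10}3}\bigr)\lesssim_\delta t^{-3}.
\end{equation}
Since $d\gtrsim_\delta t$ on $\Omega$, it follows that
\begin{equation}\label{eq:tail2}
\|(1-\phi_k)\vec W_k\|+\sum_{j\neq k}\|\phi_j\vec W_k\|\lesssim_\delta t^{-\frac32}.
\end{equation}
From $\vec u-\sum_k\phi_k\vec W_k=\sum_j\phi_j\vec\ep_j$, we deduce
\begin{equation}\label{eq:dist}
\Bigl\|\vec u-\sum_k\vec W_k\Bigr\|\leq C\cN+C_\delta t^{-\frac32},\qquad
\Bigl\|\vec u-\sum_k\vec W_k^\infty\Bigr\|\lesssim_\delta\cN+|p|+t^{-\frac32}.
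\end{equation}
The bootstrap estimates are
\begin{equation}\label{eq:BS}
\cN(t)\leq t^{-\frac43},\qquad|p(t)|\leq t^{-\frac13},\qquad|z^-(t)|\leq t^{-\frac32}.
\end{equation}

\begin{lemma}\label{le:mod}
The functions $p$ and $z^\pm$ are of class $C^1$. If $T$ is large enough, then at any time $t\geq T$ at which \eqref{eq:BS} holds,
\begin{gather}
|\dot p|\lesssim\cN,\qquad|\dot z_k^\pm\mp\nu_kz_k^\pm|\lesssim t^{-\frac53},\label{eq:ode}\\
J_k(\phi_k\vec u)-J_k(\vec Q_k)\geq\tfrac12\mu_0\|\vec\ep_k\|^2-C\cR.\label{eq:Jk}
\end{gather}
\end{lemma}

\begin{proof}
Fix $k$ and use the notation of \S\ref{s:one}. Let $(g,h)=(\vec u-\vec W_k)(t,\cdot+\bl t)$ and
\[
w=h+\bl\cdot\nabla g=\partial_t[u(t,x+\bl t)].
\]
Then $\dot p_k=\int w\Psi$, and \eqref{eq:NW} reads, in the sense of distributions,
\[
\partial_tg=w-\dot p_k\cdot\partial_pQ_{p_k},\qquad\partial_tw=2\bl\cdot\nabla w-\cL g+G,
\]
where $G=f(Q_{p_k}+g)-f(Q_{p_k})-f'(Q)g$. By \eqref{eq:Y},
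\begin{equation}\label{eq:z}
\dot z_k^\pm\mp\nu z_k^\pm=\mp\nu\int GY^\pm-\dot p_k\cdot\int(\cL\partial_pQ_{p_k})Y^\pm .
\end{equation}
These expressions for $\dot p_k$ and $\dot z_k^\pm$ are continuous in time.

Now assume \eqref{eq:BS}. The pairs $(g,h)$ and $\vec\ep_k(t,\cdot+\bl t)$ are bounded in $\cE$, and they coincide on the ball $\{|x|\leq\sigma_\delta t\}$. For $T$ large, this ball contains the support of $\Psi$, and by exponential decay its complement contributes $O(t^{-2})$ to each of the integrals involving $Y^\pm$. In particular $|\dot p_k|\lesssim\cN$. Moreover,
\[
|G|\lesssim|p||g|+g^2+|g|^{\frac73},\qquad\cL\partial_pQ_{p_k}=\bigl(f'(Q_{p_k})-f'(Q)\bigr)\partial_pQ_{p_k}=O(|p|).
\]
So the right-hand side of \eqref{eq:z} is $O(|p|\cN+\cN^2+t^{-2})=O(t^{-5/3})$, which proves \eqref{eq:ode}.

For the same reasons, $Z^\pm(\vec\ep_k(t,\cdot+\bl t))=z_k^\pm+O(t^{-2})$, and the first component of $\vec\ep_k(t,\cdot+\bl t)$ is orthogonal to $\Psi$, since $\int g\Psi=0$ by \eqref{eq:Qp}. Thus \eqref{eq:Jk} follows from \eqref{eq:tay}, Lemma~\ref{le:one} and $|p|\cN^2+\cN^3\lesssim t^{-3}$.
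\end{proof}

\section{Energy estimates}

\subsection{Energy functional}
Define the first order operators
\[
A_0=\theta\Bigl(\partial_r+\frac2r\Bigr)\quad\text{with }\theta=\min\Bigl(\frac rt,L\Bigr),\qquad
A=\phi_0^2A_0+\sum_k\phi_k^2\,\bl_k\cdot\nabla .
\]
We write them as $A_0=b_0\cdot\nabla+c_0$ and $A=b\cdot\nabla+c$. For $r<Lt$, and so on the support of each $\phi_k$, we have $b_0=x/t$ and $c_0=2/t$. Our functional is
\[
\cH(t)=E(\vec u)+\int\partial_tu\,Au-\sum_kJ_k(\vec Q_k),
\]
in which the last term is a constant. With $J_0(t,\vec g)=\frac12\|\vec g\|^2+\int hA_0g$, we will compare $\cH$ with the sum of the pieces
\[
\cH_0=J_0(t,\phi_0\vec u),\qquad\cH_k=J_k(\phi_k\vec u)-J_k(\vec Q_k).
\]
All the errors will be bounded by the single quantity
\[
\cD=\delta\int_\Omega\Bigl(|\nabla_{t,x}u|^2+\frac{u^2}{d^2}\Bigr)+\int_\Omega|u|^{\frac{10}3}.
\]
To estimate it, split $\vec u$ into $\sum_k\vec W_k$, to which \eqref{eq:tail} applies, and the remainder, to which we apply \eqref{eq:dist} and the Hardy and Sobolev inequalities. Under \eqref{eq:BS}, this gives
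\begin{equation}\label{eq:D}
\cD\leq C\delta\cN^2+C_\delta t^{-3}.
\end{equation}

\subsection{Heuristics}\label{s:heur}
Ignore the modes $z^\pm$ and the terms of size $\delta\cN^2$. Then $\cH$ is comparable to $\cN^2$ up to $O(t^{-3})$. On $B_k$, its density is that of the conserved quantity $E+\bl_k\cdot M$, so only $\Omega$ contributes to $\cH'$. There the equation is almost linear, and Lemma~\ref{le:mo} below leads to $t\cH'\geq-2\cH-O(t^{-3})$. Because $2<3$, integrating backwards from $\cH(S)=O(S^{-3})$ gives $\cH(t)\lesssim t^{-3}$, uniformly in $S$. Thus $\cN\lesssim t^{-3/2}$. This is integrable in time, which is all that is needed to control $p$.

\subsection{A Morawetz inequality}
To the operator $A=b\cdot\nabla+c$ we associate the density
\[
\beta_A(\vec g)=h\,(\partial_tb\cdot\nabla g+g\,\partial_tc)+\Bigl(c-\frac12\DV b\Bigr)\bigl(h^2-|\nabla g|^2\bigr)-\nabla g\cdot(Db\,\nabla g)-g\,\nabla c\cdot\nabla g,
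\]
where $Db$ is the Jacobian matrix in $x$. We define $\beta_{A_0}$ in the same way. For any solution of \eqref{eq:NW}, the function $\cH$ is locally absolutely continuous, and for almost every $t$,
\begin{equation}\label{eq:id}
\cH'=\int\beta_A(\vec u)+\int\Bigl(\frac{10}3c-\DV b\Bigr)F(u).
\end{equation}
Indeed, if $w$ is smooth and compactly supported in space, integration by parts gives
\[
\frac d{dt}\int\partial_tw\,Aw=\int\beta_A(\vec w)+\int(\partial_t^2w-\Delta w)Aw .
\]
The functions $b$, $\nabla_{t,x}b$, $(1+r)c$ and $r\nabla_{t,x}c$ are bounded, locally uniformly in $t>0$. By the Hardy inequality and approximation of the data and of the source, the time-integrated identity therefore extends to finite energy solutions of the linear wave equation with source in $L^1L^2$. We apply it to $u$. Since $E$ is conserved and $\int f(u)\,b\cdot\nabla u=-\int F(u)\DV b$ whenever $f(u)\in L^2$, we obtain \eqref{eq:id}.

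\begin{lemma}\label{le:mo}
For all $t>0$ and $\vec g\in\cE$,
\[
\frac{1-L}2\|\vec g\|^2\leq J_0(t,\vec g)\leq\|\vec g\|^2,\qquad t\int\beta_{A_0}(\vec g)\geq-2J_0(t,\vec g).
\]
\end{lemma}

\begin{proof}
By density, we may assume that $g$ and $h$ are smooth and compactly supported. Set
\[
v=\partial_rg+\frac{2g}r,\qquad P=|\nabla g|^2-(\partial_rg)^2+\frac{2g^2}{r^2},\qquad e=h^2+v^2+2\theta hv+P .
\]
Note that $0\leq P\leq e$. In dimension $5$,
\[
v^2+P=|\nabla g|^2+\frac{4g\,\partial_rg}r+\frac{6g^2}{r^2}=|\nabla g|^2+2\DV\Bigl(\frac{g^2x}{r^2}\Bigr).
\]
Hence $\|\vec g\|^2=\int(h^2+v^2+P)$ and $2J_0=\int e$. The first claim follows from $0\leq\theta\leq L$.

Let $V=\theta g^2x/r^3$. For $r<Lt$, we have $b_0=x/t$ and $c_0=2/t$, so
\[
\beta_{A_0}(\vec g)=-\frac1{2t}\bigl(h^2+|\nabla g|^2+2\theta hv\bigr)=-\frac e{2t}+\DV V .
\]
For $r>Lt$, we have $b_0=Lx/r$ and $c_0=2L/r=\frac12\DV b_0$, so
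\[
\beta_{A_0}(\vec g)=-\frac Lr\bigl(|\nabla g|^2-(\partial_rg)^2\bigr)+\frac{2L}{r^2}g\,\partial_rg=-\frac LrP+\DV V .
\]
In both regions, $\beta_{A_0}(\vec g)\geq-e/t+\DV V$. The field $V$ is continuous across $r=Lt$ and is $O(1/r)$ at the origin, so $\int\DV V=0$. This proves the second claim.
\end{proof}

\subsection{Coercivity of the energy}

\begin{lemma}\label{le:co}
For any solution of \eqref{eq:NW},
\begin{equation}\label{eq:ims}
\Bigl|\cH-\sum_j\cH_j\Bigr|\lesssim\cD .
\end{equation}
There is $\mu>0$, independent of $\delta$, such that for $\delta$ small and under \eqref{eq:BS},
\begin{equation}\label{eq:co}
\mu\cN^2-C_\delta\cR\leq\cH\leq C\cN^2+C_\delta t^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Set $b_k=\bl_k$. Since $\sum_j\phi_j^2=1$ and $\sum_j\phi_j\nabla\phi_j=0$,
\[
\sum_j\cH_j-\cH=\sum_j\int\Bigl(\frac12|\nabla\phi_j|^2u^2+\phi_j(b_j\cdot\nabla\phi_j)\,u\,\partial_tu\Bigr)+\int\Bigl(F(u)-\sum_kF(\phi_ku)\Bigr).
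\]
The integrands vanish outside $\Omega$, and \eqref{eq:ims} follows from \eqref{eq:phi} and $|b_j|\leq1$. To obtain \eqref{eq:co}, combine \eqref{eq:ims} and \eqref{eq:D} with Lemma~\ref{le:mo} for $\cH_0$, and with \eqref{eq:Jk} and \eqref{eq:tay} for $\cH_k$.
\end{proof}

\subsection{Variation of the energy}

\begin{lemma}\label{le:var}
For any solution of \eqref{eq:NW} and almost every $t$,
\begin{equation}\label{eq:flux}
t\cH'\geq-2\cH_0-C\cD .
\end{equation}
For $\delta$ small and under \eqref{eq:BS}, it follows that
\begin{equation}\label{eq:var}
t\cH'+\tfrac52\cH\geq-C_\delta\cR .
\end{equation}
\end{lemma}

\begin{proof}
We claim the pointwise bound
\begin{equation}\label{eq:pt}
\bigl|\beta_A(\vec u)-\beta_{A_0}(\phi_0\vec u)\bigr|\lesssim\frac\delta t\Bigl(|\nabla_{t,x}u|^2+\frac{u^2}{d^2}\Bigr)\mathbf 1_\Omega .
\end{equation}
On $B_k$ both densities vanish, since $b=\bl_k$ and $c=\phi_0=0$. Where $d>\sigma t$ they are equal, since $\phi_0=1$. It remains to consider a shell $\sigma_\delta t<|x-\bl_kt|<\sigma t$. There,
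\[
b=\bl_k+\phi_0^2(b_0-\bl_k),\qquad|b_0-\bl_k|=\frac dt,\qquad c=\phi_0^2c_0,\qquad c_0=\frac2t,
\]
so that \eqref{eq:phi} gives
\begin{equation}\label{eq:bc}
\nabla_{t,x}b=\phi_0^2\nabla_{t,x}b_0+O\Bigl(\frac\delta t\Bigr),\qquad
\nabla_{t,x}c=\phi_0^2\nabla_{t,x}c_0+O\Bigl(\frac\delta{td}\Bigr).
\end{equation}
Thus $\beta_A(\vec u)-\phi_0^2\beta_{A_0}(\vec u)$ is bounded as in \eqref{eq:pt}. So is $\beta_{A_0}(\phi_0\vec u)-\phi_0^2\beta_{A_0}(\vec u)$, by the formula for $\beta_{A_0}$ in the region $r<Lt$ and because $\nabla(\phi_0u)=\phi_0\nabla u+O(\delta|u|/d)$. This proves \eqref{eq:pt}.

Next, $c$ and $\DV b$ vanish outside $\Omega$, and they are $O(1/t)$ by \eqref{eq:bc}. The last term of \eqref{eq:id} is therefore $O(\cD/t)$. Now \eqref{eq:flux} follows from \eqref{eq:id}, \eqref{eq:pt} and Lemma~\ref{le:mo} applied to $\phi_0\vec u$.

Under \eqref{eq:BS}, we have $\cH_k\geq-C\cR$ by \eqref{eq:Jk}, hence $\cH_0\leq\cH+C\cD+C\cR$ by \eqref{eq:ims}. Using \eqref{eq:flux}, and then \eqref{eq:co} and \eqref{eq:D}, we get
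\[
t\cH'+\tfrac52\cH\geq\tfrac12\cH-C\cD-C\cR\geq\bigl(\tfrac12\mu-C\delta\bigr)\cN^2-C_\delta\cR .
\]
As $\mu$ and $C$ do not depend on $\delta$, this gives \eqref{eq:var} for $\delta$ small.
\end{proof}

\section{Existence}

We now fix $\delta$ so that Lemmas~\ref{le:co} and~\ref{le:var} apply, and we stop recording the dependence on $\delta$. No constant below depends on $T$ or $S$. Theorem~\ref{th:1} will follow from the next statement by a weak limit.

\begin{proposition}\label{pr:unif}
If $T$ is large enough, then for every $S>T$ there is a solution $u$ of \eqref{eq:NW} on $[T,S]$ such that
\begin{equation}\label{eq:unif}
\Bigl\|\vec u(t)-\sum_k\vec W_k^\infty(t)\Bigr\|\lesssim t^{-\frac12}\quad\text{for all }t\in[T,S].
\end{equation}
\end{proposition}

\subsection{Bootstrap setting}
The pair $\vec W_k^\infty(t_0)$ is a translate of $\vec Q_k$, whose free evolution has small $X$ norm on short time intervals. By \S\ref{s:facts}, there are thus $\tau,\eta_1>0$ such that, for any $t_0$,
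\begin{equation}\label{eq:step}
\Bigl\|\vec u(t_0)-\sum_k\vec W_k^\infty(t_0)\Bigr\|\leq\eta_1\quad\Longrightarrow\quad
\begin{cases}u\text{ exists on }I=[t_0-\tau,t_0+\tau],\\ \|u\|_{X(I)}\leq2\eta_0.\end{cases}
\end{equation}
By \eqref{eq:dist}, for $T$ large, this applies at every $t_0\geq T$ at which \eqref{eq:BS} holds.

For $a\in\RR^K$, consider the final data
\[
\vec u(S,x)=\sum_k\bigl(\vec Q_k+(0,a_kY_k^-)\bigr)(x-\bl_kS).
\]
By the decay of the $Q_k$, the vector $p(S)$, which does not depend on $a$, is $O(S^{-3})$. The vectors $z^\pm(S)$ are affine functions of $a$, and they are $O(S^{-3})$ at $a=0$. The linear part of $a\mapsto z^-(S)$ tends, as $S\to\infty$, to the invertible diagonal matrix with entries $\nu_k\|Y_k^-\|_{L^2}^2$. Consequently, for each $\xi$ in the closed unit ball $\mathbb B$ of $\RR^K$, there is a unique $a$ such that
\[
z^-(S)=S^{-\frac32}\xi .
\]
This $a$ depends continuously on $\xi$ and is $O(S^{-3/2})$. Using \eqref{eq:tail2}, we get
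\begin{equation}\label{eq:data}
\cN(S)+|p(S)|+|z^+(S)|\lesssim S^{-\frac32}.
\end{equation}
In particular, \eqref{eq:BS} holds at $t=S$. Let $u$ be the solution with these data, and let
\[
T^*=T^*(\xi)=\inf\bigl\{t\in[T,S]:u\text{ exists and satisfies \eqref{eq:BS} on }[t,S]\bigr\}.
\]
By \eqref{eq:step}, $u$ exists on a neighborhood of $[T^*,S]$. By continuity, \eqref{eq:BS} holds on $[T^*,S]$.

\subsection{Closing the bootstrap estimates}

\begin{lemma}\label{le:close}
For all $\xi\in\mathbb B$ and $t\in[T^*,S]$, we have $\cN(t)\lesssim t^{-3/2}$ and $|p(t)|\lesssim t^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode} and \eqref{eq:data},
\[
|z_k^+(t)|\lesssim|z_k^+(S)|+\int_t^Se^{-\nu_k(s-t)}s^{-\frac53}\,ds\lesssim t^{-\frac32}.
\]
With \eqref{eq:BS}, this gives $\cR\lesssim t^{-3}$, and \eqref{eq:var} becomes $(t^{5/2}\cH)'\geq-Ct^{-3/2}$. Moreover, $\cH(S)\leq CS^{-3}$ by \eqref{eq:co} and \eqref{eq:data}. Integrating on $[t,S]$, we find $\cH(t)\leq Ct^{-3}$. Then \eqref{eq:co} gives the bound on $\cN$, and integrating $|\dot p|\lesssim\cN$ gives the bound on $p$.
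\end{proof}

\begin{lemma}\label{le:top}
If $T$ is large enough, there is $\xi\in\mathbb B$ such that $T^*(\xi)=T$.
\end{lemma}

\begin{proof}
We use the argument of \cite{CMM}. Suppose that $T^*(\xi)>T$ for all $\xi\in\mathbb B$, and let $m(t)=t^3|z^-(t)|^2$. By Lemma~\ref{le:close}, the first two inequalities in \eqref{eq:BS} are strict on $[T^*,S]$. Hence $m(T^*)=1$. At any $t\in[T^*,S]$ such that $m(t)=1$, \eqref{eq:ode} gives
\[
m'(t)\leq\frac3t-2\min_k\nu_k+Ct^{-\frac16}<0 .
\]
Therefore $m<1$ on $(T^*,S]$, and $m>1$ just before $T^*$. In particular, $T^*=S$ when $|\xi|=1$.

For small $\eta>0$, all of \eqref{eq:BS} thus holds strictly on $[T^*+\eta,S]$ (if this interval is not empty), while $m(T^*-\eta)>1$. By continuous dependence on the data, both properties persist, at the same times, for nearby $\xi$. So $T^*$ is a continuous function of $\xi$. The map $\xi\mapsto(T^*)^{3/2}z^-(T^*)$ is then a continuous retraction of $\mathbb B$ onto its boundary, which contradicts Brouwer's theorem.
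\end{proof}

Proposition~\ref{pr:unif} follows from Lemmas~\ref{le:close} and~\ref{le:top} and from \eqref{eq:dist}.

\subsection{End of the proof of Theorem~\ref{th:1}}
Let $S_n\to+\infty$, and let $u_n$ be the solution on $[T,S_n]$ given by Proposition~\ref{pr:unif}. By \eqref{eq:unif} and \eqref{eq:step}, on each bounded interval $I\subset[T,+\infty)$ and for $n$ large, $\vec u_n$ is bounded in $L^\infty(I;\cE)$ and $u_n$ is bounded in $X(I)$. A subsequence converges weakly-$*$ in these spaces, for all $I$, to a function $u$.

By Rellich's theorem in $\RR^{1+5}$, and since $\frac73<3$, we also have $u_n\to u$ strongly in $L^{7/3}_{\rm loc}$. Hence $f(u_n)\to f(u)$ in $L^1_{\rm loc}$, and $u$ satisfies \eqref{eq:NW} in the sense of distributions. Since $\vec u\in L^\infty(I;\cE)$ and $f(u)\in L^1(I;L^2)$, uniqueness for the linear wave equation shows that $u$ is given by the Duhamel formula. So $\vec u\in C([T,+\infty);\cE)$, and $u$ is a solution in the sense of \S\ref{s:facts}.

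By weak lower semicontinuity, $u$ satisfies the bound \eqref{eq:unif} for almost every $t\geq T$, and by continuity for every $t\geq T$. This proves Theorem~\ref{th:1}.\qed

\end{document}
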